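\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spontaneous Emission in Chaotic Cavities Beyond the Golden Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that a two-level atom in an open chaotic cavity is still excited at time $t$ is calculated exactly within random-matrix theory, for any ratio of the free-space rate $\Gamma_0$ to the mode spacing $\Delta$ and for $N$ wavechannels of arbitrary transmission. The superposition of exponentials known for $\Gamma_0\ll\Delta$ becomes a superposition of delayed exponentials. The tail $\propto t^{-N/2}$ persists at every coupling, and its amplitude is found. The golden-rule distribution of rates remains exact if the rate is taken at the frequency of the emitted photon. For $N\geq3$ fully transmitted channels the mean lifetime is therefore $(N+2)/[(N-2)\Gamma_0]$, however strong the coupling.
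\end{abstract}

\maketitle

A cavity changes the rate $\Gamma$ of spontaneous emission by changing the density of modes seen by the atom \cite{Pur46}. If the cavity is chaotic, $\Gamma$ is a random variable. For an opening that fully transmits $N$ wavechannels, Misirpashaev, Brouwer, and Beenakker \cite{MBB} found the distribution
\begin{equation}
P(\Gamma)\propto\frac{\Gamma^{N/2-1}}{(\Gamma+\Gamma_0)^{N+1}},
\label{PN}
\end{equation}
where $\Gamma_0$ is the rate in free space. Later work extended the statistics of the local density of modes to absorbing cavities and to partially transmitted channels \cite{SSF,FSS,FS26}. In this description each atom decays exponentially, and the fraction still excited at time $t$ is
\begin{equation}
n_0(t)=\int_0^\infty d\Gamma\,P(\Gamma)\,e^{-\Gamma t}.
\label{n0}
\end{equation}

What replaces these two equations if the atom can reabsorb the photon before it escapes? They rest on the golden rule, which for a small opening requires that $\Gamma_0$ be much less than the mean mode spacing $\Delta$. Even then the large-$\Gamma$ tail of Eq.~(\ref{PN}) is due to modes too narrow for perturbation theory, and it had to be cut off by hand in Ref.~\cite{MBB}. Nonperturbative decay laws are known for a closed system \cite{KSA,MMAH}, from which the excitation never escapes. Here we solve the problem for the open cavity, at any value of the coupling parameter
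\begin{equation}
g=\pi\Gamma_0/4\Delta .
\end{equation}

We allow the channels to have arbitrary transmission probabilities $T_1,\ldots,T_N\in(0,1]$, and write $P(\Gamma)$ for the corresponding golden-rule distribution. It is given by Eq.~(\ref{PN}) if all $T_c=1$, which we call an ideal opening. In the presence of time-reversal symmetry, the ensemble-averaged probability that the atom is excited is
\begin{equation}
\boxed{\;n(t)=e^{-\Gamma_0t}+4\int d\mu\;\overline{(\xi+\lambda)\,x\,u^2e^{-xu}},
\qquad u=\Gamma_0\max(t-t_d,0).\;}
\label{main}
\end{equation}
The integral is over $\lambda_1,\lambda_2\in(0,\infty)$ and $\lambda\in(0,1)$, with the positive weight
\begin{equation}
d\mu=\frac{\lambda(1-\lambda)|\lambda_1-\lambda_2|\,d\lambda_1d\lambda_2d\lambda}
{8\prod_{j=1}^2\sqrt{\lambda_j(1+\lambda_j)}\,(\lambda+\lambda_j)^2}
\prod_{c=1}^N\frac{1-T_c\lambda}{\sqrt{(1+T_c\lambda_1)(1+T_c\lambda_2)}} .
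\label{mu}
\end{equation}
The bar is a uniform average over two angles $\vartheta,\varphi$, and
\begin{equation}
t_d=\frac{\pi}{\Delta}(\lambda_1+\lambda_2+2\lambda),\qquad
\xi=\lambda_1\cos^2\vartheta+\lambda_2\sin^2\vartheta,\qquad
x=1+2\xi+2\sqrt{\xi(1+\xi)}\cos\varphi .
\label{defs}
\end{equation}
Since $u^2e^{-xu}=\partial_x^2e^{-xu}$, Eq.~(\ref{main}) is a signed superposition of exponentials with rates $x\Gamma_0$, each setting in after a delay $t_d$. The golden rule amounts to neglecting the delay: for $t_d\to0$ one recovers Eq.~(\ref{n0}).

Both $n(t)$ and $n_0(t)$ decay as $t^{-N/2}$ at long times. The ratio of the two tails does not depend on the $T_c$'s,
\begin{equation}
\lim_{t\to\infty}\frac{n(t)}{n_0(t)}=R_N(g)=
\frac{\int_0^\infty dq\,f(q)\,(q+g)^{N/2-1}}{\int_0^\infty dq\,f(q)\,q^{N/2-1}},
\qquad
f(q)=q^{3/2}e^{-q/2}\left[K_0(\tfrac q2)+K_1(\tfrac q2)\right],
\label{tail}
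\end{equation}
where $K_0$ and $K_1$ are modified Bessel functions. Reabsorption thus lowers the tail for $N=1$, leaves it unchanged for $N=2$, and raises it for $N\geq3$. For example, $R_4=1+8g/15$.

The distribution $P(\Gamma)$ keeps an exact meaning at strong coupling. Let $\Gamma(\omega)$ be the golden-rule rate of a given cavity at frequency $\omega$. \emph{If $\omega$ is the frequency of the photon that is actually emitted, then $\Gamma(\omega)$ has distribution $P(\Gamma)$ for every $g$.} This constrains the lifetime $\tau$, defined as the time integral of the excitation probability in a given cavity. For every convex function $F$,
\begin{equation}
\langle F(\tau)\rangle\leq\int_0^\infty d\Gamma\,P(\Gamma)\,F(1/\Gamma),
\label{convex}
\end{equation}
with equality if $F$ is linear. For an ideal opening it follows that, at any coupling,
\begin{equation}
\Gamma_0\langle\tau\rangle=\frac{N+2}{N-2}\quad(N\geq3),\qquad
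\Gamma_0^2\,{\rm var}\,\tau\leq\frac{4N(N+2)}{(N-2)^2(N-4)}\quad(N\geq5).
\label{mean}
\end{equation}

The regime $g\gtrsim1$ is not exotic. The parameter $g$ grows linearly with the volume, and by the estimate of Ref.~\cite{MBB} it reaches order unity for an optical transition in a cavity half a millimeter across. An experiment could use a single emitter in a low-loss microwave cavity, generate the ensemble by deforming the wall, and vary $g$ through the dipole moment. The mean lifetime in units of $1/\Gamma_0$ should then stay fixed while the decay curve changes shape.

The starting point of the derivation is the random-matrix model of Ref.~\cite{MBB}, to which we add the atom as a dynamical degree of freedom. We make the rotating-wave approximation, consider a single excitation, and measure frequencies from the atomic transition. The amplitude $\alpha$ of the excited atom and the $M$-component photon amplitude $\psi$ evolve from $\alpha(0)=1$, $\psi(0)=0$ according to
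\begin{equation}
i\dot\alpha=\kappa\psi_m,\qquad
i\dot\psi=(H-i\pi WW^T)\psi+\kappa\alpha\,e_m,\qquad
\kappa^2=\Gamma_0M\Delta/2\pi .
\label{model}
\end{equation}
The unit vector $e_m$, with $m>N$, marks the position of the atom. The matrix $H$ belongs to the Gaussian orthogonal ensemble, with $\langle H_{kl}^2\rangle=(1+\delta_{kl})M\Delta^2/\pi^2$. The opening is described by $W_{kc}=\delta_{kc}(w_cM\Delta)^{1/2}/\pi$, with $T_c=4w_c/(1+w_c)^2$. We let $M\to\infty$ at fixed $\Delta$, $\Gamma_0$, and $T_c$. The quantity sought is $n(t)=\langle|\alpha(t)|^2\rangle$.

Elimination of $\psi$ gives
\begin{equation}
A(z)\equiv-i\int_0^\infty dt\,e^{izt}\alpha(t)=\frac{1}{z-\frac12\Gamma_0G(z)},\qquad
G(z)=\frac{M\Delta}{\pi}\left[(z-H+i\pi WW^T)^{-1}\right]_{mm}.
\label{A}
\end{equation}
Here $G$ is the Green function of the cavity without the atom, normalized to $\langle G\rangle=-i$. The golden-rule rate is $\Gamma(\omega)=-\Gamma_0\,{\rm Im}\,G(\omega)$. By Parseval's theorem, the Laplace transform of $n(t)$ is
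\begin{equation}
\tilde n(s)=\int_0^\infty dt\,e^{-st}n(t)=\int\frac{d\omega}{2\pi}\,\langle|A(z)|^2\rangle,
\qquad z=\omega+is/2,\quad s>0.
\label{parseval}
\end{equation}
Only one complex frequency appears under the average. Its imaginary part acts on the cavity as a uniform absorption rate $s$.

To perform the average we attach a fictitious, fully transmitted channel at site $m$. Its reflection amplitude is $r=(1-iG)/(1+iG)$. In terms of $r$, Eq.~(\ref{A}) reads
\begin{equation}
A=\frac{1}{z+i\Gamma_0/2}+\frac{i\Gamma_0}{(z+i\Gamma_0/2)^2}\,\frac{r}{1+br},
\qquad b=\frac{z-i\Gamma_0/2}{z+i\Gamma_0/2},\quad|b|<1.
\label{Ar}
\end{equation}
We need two published results.

The first is that the distribution of the scattering matrix $S$ is invariant under a phase shift of any fully transmitted channel, also in the presence of absorption \cite{FSS}. Indeed, $S$ is distributed according to the Poisson kernel \cite{Bro95}, which does not involve the matrix elements of such a channel, and absorption is the limit of many weakly transmitted channels \cite{BB97}.

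The second is the formula of Verbaarschot, Weidenm\"uller, and Zirnbauer \cite{VWZ}, continued to absorption rate $s$ \cite{FSS}:
\begin{align}
\langle|S_{cd}-\langle S_{cd}\rangle|^2\rangle&=\int d\mu'\,e^{-st_d}J_{cd},
\label{VWZ}\\
J_{cd}&=\delta_{cd}T_c^2(1-T_c)\Biggl(\sum_{j=1}^2\frac{\lambda_j}{1+T_c\lambda_j}+\frac{2\lambda}{1-T_c\lambda}\Biggr)^2\nonumber\\
&\quad+(1+\delta_{cd})T_cT_d\Biggl(\sum_{j=1}^2\frac{\lambda_j(1+\lambda_j)}{(1+T_c\lambda_j)(1+T_d\lambda_j)}+\frac{2\lambda(1-\lambda)}{(1-T_c\lambda)(1-T_d\lambda)}\Biggr).
\nonumber
\end{align}
The weight $d\mu'$ is Eq.~(\ref{mu}) with the product over $c$ extended to all channels, fictitious ones included.

Because of the phase invariance, $r/(1+br)$ has zero mean, and its mean square modulus is unchanged if $b$ is replaced by $|b|$. Now give the fictitious channel the coupling $w=(1-|b|)/(1+|b|)$ instead of $w=1$. Its reflection amplitude becomes
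\begin{equation}
\frac{1-iwG}{1+iwG}=|b|+\frac{Tr}{1+|b|r},\qquad
T=1-|b|^2=\frac{s\Gamma_0}{D},\qquad D=\omega^2+\tfrac14(s+\Gamma_0)^2 .
\label{T}
\end{equation}
The atom therefore enters as one more channel, with a transmission probability $T$ that depends on $\omega$ and $s$. Eqs.~(\ref{Ar})--(\ref{T}) give $\langle|A|^2\rangle=D^{-1}+(\Gamma_0/DT)^2\int d\mu'e^{-st_d}J_{mm}$, so that
\begin{equation}
\tilde n(s)=\frac{1}{s+\Gamma_0}+\frac{1}{s^2}\int\frac{d\omega}{2\pi}\int d\mu\,e^{-st_d}\,\Phi J_{mm},
\qquad
\Phi=\frac{1-T\lambda}{\sqrt{(1+T\lambda_1)(1+T\lambda_2)}} .
\label{ns}
\end{equation}

It remains to integrate over $\omega$ and to invert the Laplace transform. We introduce
\begin{equation}
y=\frac2T-1=\frac{4\omega^2+s^2+\Gamma_0^2}{2s\Gamma_0},\qquad
L_y=\partial_y(y^2-1)\partial_y .
\end{equation}
Then $\ln\Phi=\ln(y+1-2\lambda)-\frac12\sum_j\ln(y+1+2\lambda_j)$. From $L_y\ln(y+a)=1-(a^2-1)/(y+a)^2$ we obtain
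\begin{align}
L_y\ln\Phi&=\frac{T^2}{2}\Biggl(\sum_j\frac{\lambda_j(1+\lambda_j)}{(1+T\lambda_j)^2}+\frac{2\lambda(1-\lambda)}{(1-T\lambda)^2}\Biggr),\nonumber\\
\partial_y\ln\Phi&=\frac{T^2}{4}\Biggl(\sum_j\frac{\lambda_j}{1+T\lambda_j}+\frac{2\lambda}{1-T\lambda}\Biggr).
\label{dlog}
\end{align}
Since $y^2-1=4(1-T)/T^2$, comparison with Eq.~(\ref{VWZ}) shows that
\begin{equation}
\Phi J_{mm}=4\Phi\left[L_y\ln\Phi+(y^2-1)(\partial_y\ln\Phi)^2\right]=4L_y\Phi .
\label{Leg}
\end{equation}
The square root in $\Phi$ is removed by an average over $\vartheta$. With $a=1+2\xi$,
\begin{equation}
\Phi=1-\overline{\frac{2(\xi+\lambda)}{y+a}},\qquad
L_y\frac{1}{y+a}=-\frac{2(1+ay)}{(y+a)^3}=L_a\frac{1}{y+a}.
\label{Phi}
\end{equation}
The resulting integrand in Eq.~(\ref{ns}) is positive, so the integrations may be done in any order. The one over frequency is elementary,
\begin{equation}
\int\frac{d\omega}{2\pi}\,\frac{1}{y+a}=\frac{s\Gamma_0}{2h},\qquad
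h=(s^2+2as\Gamma_0+\Gamma_0^2)^{1/2}.
\label{h}
\end{equation}
The function $1/h$ is the generating function of the Legendre polynomials, and satisfies $L_a(1/h)=s\,\partial_s^2(s/h)$. Hence
\begin{equation}
\tilde n(s)=\frac{1}{s+\Gamma_0}-4\Gamma_0\int d\mu\,e^{-st_d}\;\overline{(\xi+\lambda)\,\partial_s^2(s/h)} .
\label{ns2}
\end{equation}
Finally, $1/h$ is the average over $\varphi$ of $1/(s+\Gamma_0x)$, with $x$ given by Eq.~(\ref{defs}). The function
\[
-\partial_s^2\frac{s}{s+\Gamma_0x}=\frac{2\Gamma_0x}{(s+\Gamma_0x)^3}
\]
is the Laplace transform of $\Gamma_0xt^2e^{-x\Gamma_0t}$, and the factor $e^{-st_d}$ shifts $t$ by $t_d$. This proves Eq.~(\ref{main}).

The golden rule consists of replacing $G(z)$ by $G(0)$ in Eq.~(\ref{A}). All steps then go through with Eq.~(\ref{VWZ}) taken at zero absorption, that is, without the factor $e^{-st_d}$. Thus $n_0(t)$ is exactly Eq.~(\ref{main}) with $t_d=0$, as claimed.

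We turn to the long-time tail. Let $\Psi(\xi,u)$ be the average of $xu^2e^{-xu}$ over $\varphi$. With $\sigma=\sqrt{\xi(1+\xi)}$,
\begin{equation}
\Psi=u^2e^{-(1+2\xi)u}\left[(1+2\xi)I_0(2\sigma u)-2\sigma I_1(2\sigma u)\right].
\label{Psi}
\end{equation}
The average of $e^{-xu/2}$ over $\varphi$ is
\begin{equation}
e^{-(1+2\xi)u/2}I_0(\sigma u)\leq e^{-u/(4+8\xi)}\min[1,(u\xi)^{-1/2}],
\label{bessel}
\end{equation}
where we used $I_0(v)\leq e^v\min(1,v^{-1/2})$. Since $xu\leq e^{xu/2}$, this implies
\begin{equation}
(\xi+\lambda)\Psi\leq(\sqrt{u\xi}+\lambda u)\,e^{-u/(4+8\xi)}.
\label{bound}
\end{equation}
We restrict the integral to $\lambda_1>\lambda_2$, at the cost of a factor 2, and write $U=\Gamma_0t$, so that $u=U-4g(\lambda_1+\lambda_2+2\lambda)$ wherever it is nonzero. Near the origin $d\mu$ is scale invariant, with a finite angular integral, so $\sqrt\xi+\lambda$ is integrable there. By Eq.~(\ref{bound}) the region $\lambda_1<1$ then gives a contribution that is exponentially small in $U$. For $\lambda_1>1$ we have
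\begin{equation}
d\mu\leq\tfrac18\lambda_1^{-2-N/2}d\lambda_1\,d\nu,\qquad
d\nu=\frac{\lambda(1-\lambda)\,d\lambda_2\,d\lambda}{\sqrt{\lambda_2(1+\lambda_2)}\,(\lambda+\lambda_2)^2}
\prod_{c=1}^N\frac{1-T_c\lambda}{\sqrt{T_c(1+T_c\lambda_2)}} .
\label{nu}
\end{equation}
The two sides of the inequality become asymptotically equal for $\lambda_1\to\infty$, and $C=\int d\nu$ is finite.

We change variables from $\lambda_1$ to $q=u/4\lambda_1$. Then
\[
\lambda_1=\frac{U-4g(\lambda_2+2\lambda)}{4(q+g)},\qquad
\frac{|d\lambda_1|}{\lambda_1}=\frac{dq}{q+g}.
\]
For $U\to\infty$ at fixed $q$, the large-argument expansion of the Bessel functions in Eq.~(\ref{Psi}) gives
\begin{equation}
\frac{(\xi+\lambda)\Psi}{\lambda_1}\to
\frac{e^{-q/\cos^2\vartheta}}{\sqrt{4\pi}}\left(\frac{2q^{3/2}}{|\cos\vartheta|}+q^{1/2}|\cos\vartheta|\right).
\end{equation}
The substitution $1/|\cos\vartheta|=\cosh\eta$, with a partial integration in the second term, shows that the average of this expression over $\vartheta$ is
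\[
\frac{2q^{3/2}}{\pi^{3/2}}\int_0^\infty d\eta\,\cosh^2\eta\;e^{-q\cosh^2\eta}=\frac{f(q)}{2\pi^{3/2}} .
\]
The limit may be taken under the integral. Indeed, in the region of integration $U\leq4\lambda_1(q+4g)$, so by Eqs.~(\ref{bound}) and (\ref{nu}) the integrand, multiplied by $U^{N/2}$, is bounded by a constant times the integrable weight $(q+4g)^{N/2}(q+g)^{-1}(\sqrt q+q)e^{-q/3}\,dq\,d\nu$. We conclude that
\begin{equation}
\lim_{t\to\infty}\left(\frac{\Gamma_0t}{4}\right)^{N/2}n(t)=\frac{C}{2\pi^{3/2}}\int_0^\infty dq\,f(q)\,(q+g)^{N/2-1}.
\label{tail2}
\end{equation}
The same argument with $g=0$ gives the tail of $n_0$, and the ratio is Eq.~(\ref{tail}).

Two checks follow from the moments $\int dq\,f(q)q^k=2\sqrt\pi\,(k+\frac32)!\,(k+\frac12)!/(k+1)!$. For an ideal opening with $N=2$, direct integration gives $C=4/3$, hence $n\to2/\Gamma_0t$, which is the tail implied by Eq.~(\ref{PN}). For a closed cavity $C=2$. Eq.~(\ref{tail2}) is then a plateau, equal to 1 for $g\to0$ and to $3\Delta/\pi\Gamma_0$ for $g\gg1$, the value expected for Porter--Thomas fluctuations under a Lorentzian envelope.

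The statement about the distribution of rates does not need Eq.~(\ref{VWZ}). For $N\geq1$ the spectrum of the photon leaving a given cavity is
\begin{equation}
{\cal S}(\omega)=-\frac1\pi{\rm Im}\,A(\omega)=\frac{1}{2\pi}\,\frac{\Gamma(\omega)}{[\omega-\frac12\Gamma_0{\rm Re}\,G(\omega)]^2+\frac14\Gamma(\omega)^2}.
\label{spectrum}
\end{equation}
In the limit $M\to\infty$ the distribution of $G(\omega)$ does not depend on $\omega$. Under the ensemble average we may therefore replace $G(\omega)$ by $G(0)$, after which Eq.~(\ref{spectrum}) is a normalized Lorentzian in $\omega$. For any nonnegative function $F$ this gives
\begin{equation}
\left\langle\int d\omega\,{\cal S}(\omega)F\bigl(\Gamma(\omega)\bigr)\right\rangle=\int_0^\infty d\Gamma\,P(\Gamma)F(\Gamma),
\label{avg}
\end{equation}
which is the statement made above Eq.~(\ref{convex}). Since $\int d\omega\,{\cal S}\leq1$, the case $F=1$ shows that the photon escapes from almost every cavity. The lifetime is
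\begin{equation}
\tau=\int_0^\infty dt\,|\alpha(t)|^2=\int\frac{d\omega}{2\pi}|A(\omega)|^2=\int d\omega\,\frac{{\cal S}(\omega)}{\Gamma(\omega)} .
\end{equation}
Jensen's inequality for the probability density ${\cal S}$, followed by Eq.~(\ref{avg}), yields Eq.~(\ref{convex}). The first two moments of $1/\Gamma$ in the distribution~(\ref{PN}) then give Eq.~(\ref{mean}).

The same replacement in Eq.~(\ref{parseval}) gives a compact form of the decay law,
\begin{equation}
\tilde n(s)=\left\langle\frac{1}{s+\Gamma_s}\right\rangle,\qquad\Gamma_s=-\Gamma_0\,{\rm Im}\,G(is/2).
\label{compact}
\end{equation}
In words, the Laplace transform of Eq.~(\ref{n0}) becomes exact if the rate is evaluated in a cavity with an absorption rate equal to the Laplace variable.

The calculation extends in several directions. Uniform losses at a rate $\gamma$ multiply $d\mu$ in Eq.~(\ref{main}) by $e^{-\gamma t_d}$. If time-reversal symmetry is broken, Eq.~(\ref{VWZ}) is replaced by Eqs.~(14), (17), and (18) of Ref.~\cite{FSS}. One then has $\Phi=(1-T\lambda)/(1+T\lambda_1)$ and $\Phi J_{mm}=L_y\Phi$. Consequently Eq.~(\ref{main}) holds with the prefactor 4 replaced by 1, and with
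\[
\xi=\lambda_1,\qquad t_d=\frac{2\pi}{\Delta}(\lambda_1+\lambda),\qquad
d\mu=\frac{d\lambda_1d\lambda}{(\lambda_1+\lambda)^2}\prod_c\frac{1-T_c\lambda}{1+T_c\lambda_1}.
\]

Returning to the time-reversal symmetric case, we can also find the mean photon flux $I(t)=2\pi\langle|W^T\psi|^2\rangle$ through the opening. It differs from $-dn/dt$ because the photon is stored in the cavity. Let $S_{cm}$ be the amplitude for transmission from the fictitious channel, taken with transmission probability $T$, into channel $c$. Elimination of $\psi$ gives
\[
\tilde I(s)=\int\frac{d\omega}{2\pi}\,\frac{\Gamma_0}{DT}\sum_{c=1}^N\langle|S_{cm}|^2\rangle .
\]
For an ideal opening Eqs.~(\ref{VWZ}), (\ref{dlog}), and (\ref{Phi}) give $\Phi J_{cm}=2(y+1)\partial_y\Phi=4\,\overline{(\xi+\lambda)\,\partial_\xi[\xi/(y+a)]}$. With Eq.~(\ref{h}) we arrive at
\begin{equation}
I(t)=2N\Gamma_0\int_{t_d<t}d\mu\;\overline{(\xi+\lambda)\,\partial_\xi(\xi e^{-xu})},
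\end{equation}
where the derivative also acts on $x$.

Next, let there be $p$ identical atoms at widely separated sites, one of which is initially excited. Then $G$, $r$, and $A$ are $p\times p$ matrices, and Eq.~(\ref{Ar}) holds with the same scalar $b$. The probability that any atom is excited is therefore given by Eq.~(\ref{ns}), with $\Phi J_{mm}$ replaced by $\Phi^p[J_{mm}+(p-1)J_{mm'}]$. Here $m$ and $m'$ are two fictitious channels with the same $T$.

The mean time $\langle\tau_p\rangle$ that the excitation spends on the atoms is simple. At $s=0$ we have $|b|=1$, and by phase invariance we may set $b=1$, so that $r(1+br)^{-1}=\frac12(1-iG)$. The real and imaginary parts of each element of this matrix have equal mean square, because it is a power series in $r$ without constant term. The frequency integral $\int(d\omega/2\pi)\Gamma_0^2/D^2=2/\Gamma_0$ then gives
\[
\Gamma_0\langle\tau_p\rangle=1+{\rm var}\,{\rm Im}\,G_{11}+(p-1)\,{\rm var}\,{\rm Im}\,G_{12}.
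\]
For an ideal opening the first variance is $4/(N-2)$, by Eq.~(\ref{PN}). For the second we use the representation \cite{MBB} $-{\rm Im}\,G_{jk}=(\Delta/2\pi)\sum_{l=1}^Nt_lv_{jl}v_{kl}$, in which the $v_{jl}$ are independent standard Gaussians and the $t_l$ are the proper delay times. The numbers $2\pi/(\Delta t_l)$ are the eigenvalues of a real $N\times N$ Wishart matrix $X$ with $2N+1$ degrees of freedom \cite{BFB}. The second variance is therefore $\langle{\rm tr}\,X^{-2}\rangle=2N/[(N+1)(N-2)]$ \cite{vR88}, and
\begin{equation}
\Gamma_0\langle\tau_p\rangle=\frac{N+2}{N-2}+\frac{2N(p-1)}{(N+1)(N-2)}\qquad(N\geq3).
\end{equation}
This too is independent of $g$. It shows that even widely separated atoms trap each other's radiation appreciably, unless $p\ll N$.

With the exact solution in hand we can say how accurate the golden rule is. From $|xu(2-xu)|\leq2e^{xu/2}$ and Eq.~(\ref{bessel}) we have $|\partial_u\Psi|\leq2\min[1,(u\xi)^{-1/2}]$. A delay $\delta=\Gamma_0t_d$ therefore changes $\Psi$ by at most $4\min(\delta,\sqrt{\delta/\xi})$, whatever the value of $t$. Take $g\leq1$ and $\lambda_1>\lambda_2$. The region $\lambda_1<1$ contributes $O(g)$ to $n-n_0$. For $\lambda_1>1$ we have $\delta\leq16g\lambda_1$, so by Eq.~(\ref{nu}) the contribution is at most a constant times
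\[
\int_1^\infty d\lambda_1\,\lambda_1^{-2-N/2}\min(g\lambda_1^2,\sqrt g\,\lambda_1).
\]
At fixed $T_c$'s and for $g\to0$ we thus obtain
\begin{equation}
\sup_{t\geq0}|n(t)-n_0(t)|=
\begin{cases}
O(g^{3/4}), & N=1,\\
O(g\ln g^{-1}), & N=2,\\
O(g), & N\geq3.
\end{cases}
\end{equation}
No cutoff on $\Gamma$ is needed. The variance of Eq.~(\ref{PN}), divergent for $N\leq2$, would appear in the term of order $t^2$ in $n_0(t)$. It does not appear in $n(t)$. For $t\Delta\ll1$ only $\lambda_1,\lambda_2,\lambda\lesssim t\Delta$ contribute to Eq.~(\ref{main}), and the scale invariance of $d\mu$ gives $n(t)=e^{-\Gamma_0t}+O(\Gamma_0^2\Delta t^3)$.

Earlier exact decay laws cover two limits of Eq.~(\ref{main}). One is the open cavity at $g\to0$, where the decay is fixed by the statistics of the local density of modes \cite{MBB,SSF,FSS}. The other is the closed system at any $g$, studied by Gruver {\it et al.} \cite{Gru97} and solved by Kohler, Sommers, and {\AA}berg \cite{KSA} and by Micklitz {\it et al.} \cite{MMAH}. That system has no emitted photon, no algebraic tail, and no finite lifetime. Algebraic decay is also known for a state prepared inside the chaotic system itself \cite{HDM}, where there is no coupling parameter. A discrete level coupled to a decaying chaotic background has been studied mainly through stationary scattering \cite{SZ97,Sav17} and time-integrated branching ratios \cite{GW99}.

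Several of our tools come from this literature. Gu and Weidenm\"uller \cite{GW99} treated a discrete level as a channel with an energy-dependent transmission probability. The operator $L_y$ occurs in the theory of the local Green function \cite{SSF,FSS}, and for broken time-reversal symmetry the rational function in Eq.~(\ref{Phi}) can be recognized in Eq.~(19) of Ref.~\cite{FSS}. Eq.~(\ref{avg}) is a form of the spectral averaging used in localization theory \cite{SW86}. What is added here is the time-dependent solution for an open cavity at arbitrary coupling, and its consequences for the tail, the lifetime, and the accuracy of the golden rule. These results are exact for the model~(\ref{model}) in the limit $M\to\infty$, and their application to an actual cavity relies on random-matrix universality. The full distribution of $\tau$ at intermediate coupling is bounded by Eq.~(\ref{convex}) but not determined. Finding it would require the joint statistics of $G$ at many frequencies.

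\end{document}
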